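\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\title[K-polystability by counting sections]{K-polystability of Fano 4-folds
with Lefschetz defect at least 3, by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J35, 32Q20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Romano and Secci which lists the
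K-polystable smooth Fano 4-folds with Lefschetz defect at least 3. Instability
is detected by counting polynomials in three variables with coefficients on a
del Pezzo surface. The argument uses no Zariski decomposition, no toric
database, and no list of the 19 families with defect 3.
\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety carries a K\"ahler-Einstein metric exactly when it is
K-polystable. Deciding this property is the Calabi problem, solved for surfaces
in \cite{Tian90} and for the general member of each family of 3-folds in
\cite{ACC}. Fano 4-folds are not classified, but their structure is known when
the Lefschetz defect $\delta$ (Definition \ref{def:delta}) is large. They are
products of surfaces if $\delta\geq4$ \cite{Casa12}, and explicit blow-ups of
$\pr^2$-bundles if $\delta=3$ \cite{CRS}. Romano and Secci \cite{RS} solved the
Calabi problem in this range, and the purpose of this note is to give a simpler
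proof of their result.

The statement involves the following varieties.
\begin{itemize}
\item $F'$ and $F$ are the del Pezzo surfaces of degree $7$ and $6$.
\item $U$ is the blow-up of
$\pr^1\times\pr_{\pr^1\times\pr^1}(\ol\oplus\ol(1,-1))$ along
$\{0\}\times\Sigma_0$ and $\{\infty\}\times\Sigma_\infty$, where
$\Sigma_0,\Sigma_\infty\cong\pr^1\times\pr^1$ are the sections given by the two
summands. This is the toric 4-fold called $U_8$ in \cite{RS}.
\item $Y$ is the Fano 3-fold obtained from $\pr^3$ by blowing up a line and a
conic disjoint from it, and then the fibers over two points of the line.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{RS}}]\label{thm:main}
Let $X$ be a smooth Fano 4-fold.
\begin{itemize}
\item[(i)] Suppose that $\delta_X\geq4$. Then $X$ fails to be K-polystable
exactly when $X\cong S\times\mathbb F_1$ or $X\cong S\times F'$ for a del Pezzo
surface $S$ with $\rho_S=\delta_X+1$.
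\item[(ii)] Suppose that $\delta_X=3$. Then $X$ is K-polystable exactly when it
is isomorphic to one of
\[
\pr^2\times F,\qquad \pr^1\times\pr^1\times F,\qquad F\times F,\qquad U,\qquad
\pr^1\times Y.
\]
\end{itemize}
In both cases, if $X$ is not K-polystable then it is K-unstable.
\end{thm}

The proof of (ii) in \cite{RS} starts from the classification into 19 families.
The toric families which are not products of surfaces are checked with the
Graded Ring Database. For the non-toric ones, the relative cone of curves and
its contractions are used to find the Zariski decomposition of $-K_X-t\w D$ for
a certain divisor $\w D$, and $\beta(\w D)$ is then computed from intersection
numbers on $X$. We replace both parts by an elementary count, in which the only
intersection numbers are taken on a surface. The results that we quote as
inputs (Theorems \ref{thm:beta}, \ref{thm:known} and \ref{thm:structure}) are
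all inputs of \cite{RS} too, and nothing proved in \cite{RS} is used.

\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{sec:prelim} contains what we need on K-stability and on del Pezzo
surfaces. In Section \ref{sec:delta3} we recall the two constructions of
\cite{CRS} and write down their plurianticanonical sections. Theorem
\ref{thm:main} is proved in Section \ref{sec:proof}, and the outcome for
$\delta=3$ is displayed in Section \ref{sec:table}. The separate result of
\cite{RS} for $\delta=2$ is touched on only in Remark \ref{rem:CD}.

\medskip
\noindent\textbf{Strategy of proof.}
When $\delta_X=3$, a section of $-mK_X$ is a form of degree $3m$ in the fiber
coordinates $x_1,x_2,x_3$ of a $\pr^2$-bundle. K-semistability forces the
average order of vanishing along $\{x_i=0\}$ to be asymptotically at most $m$,
so we compare the sections of order $m+j$ with those of order $m-j$. In the
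toric case the exponents fill a centrally symmetric hexagon, and pairing
opposite points turns the obstruction into a sum of squares. In the non-toric
case we do not determine the sections at all: it is enough to exhibit some of
order $m+j$, and to bound the number of those of order $m-j$ by counting
monomials.

Several ideas come from earlier work. The destabilizing divisor in the
non-toric case is the one found in \cite{RS}. Testing stability by counting
sections along a divisor goes back to \cite{Fujita16}, and splitting the
sections on a projective bundle by their degree in the fiber coordinates is a
standard device, see for instance \cite{ZZ}. Our obstruction in the toric case
is a form of the Futaki invariant, viewed as a barycenter as in \cite{Mabuchi};
its vanishing on toric Fano 4-folds was studied in \cite{Nakagawa}. The
symmetry argument for $U$ is that of \cite{BS}.

\medskip
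\noindent\textbf{Notations.}
Varieties are complex and projective, $\rho$ is the Picard number, and $\sim$
is linear equivalence. Projective bundles parametrize rank one quotients.
K-unstable means not K-semistable; recall that K-polystable varieties are
K-semistable.

\section{Preliminaries}\label{sec:prelim}

\subsection{The valuative criterion and orders of vanishing}
Let $X$ be a smooth Fano 4-fold and $E\subset X$ a prime divisor. Its
$\beta$-invariant is
\[
\beta(E)=1-\frac1{(-K_X)^4}\int_0^\infty\vol(-K_X-tE)\,dt .
\]

\begin{thm}[\cite{Fujita16,Fujita19,Li17}]\label{thm:beta}
If $\beta(E)<0$, then $X$ is K-unstable.
\end{thm}

We use this through the following standard reformulation (cf.\ \cite{BJ}). For
integers $m\geq1$ and $k\geq0$ set
\begin{gather*}
d_{m,k}(E):=h^0(-mK_X-kE)-h^0(-mK_X-(k+1)E),\\
w_m(E):=\sum_{k\geq0}(k-m)\,d_{m,k}(E).
\end{gather*}

\begin{lemma}\label{lem:w}
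The limit $w(E):=\lim_{m\to\infty}w_m(E)/m^5$ exists and is equal to
$-(-K_X)^4\beta(E)/24$. In particular, $X$ is K-unstable if $w(E)>0$.
\end{lemma}

\begin{proof}
Summation by parts gives
\[
\frac{w_m(E)}{m^5}
=\int_0^\infty\frac{h^0(-mK_X-\lceil mt\rceil E)}{m^4}\,dt
-\frac{h^0(-mK_X)}{m^4}.
\]
The integrands are uniformly bounded, vanish outside a fixed bounded interval,
and converge to $\vol(-K_X-tE)/24$. Apply dominated convergence.
\end{proof}

For products, and for the K-polystable cases, we need four known facts.

\begin{thm}\label{thm:known}\leavevmode
\begin{itemize}
\item[(a)] A product of two Fano varieties is K-polystable (resp.\
K-semistable) if and only if both factors are \cite[Theorem 1.1]{Zhuang}.
\item[(b)] The surfaces $\mathbb F_1$ and $F'$ are K-unstable, and all other
smooth del Pezzo surfaces are K-polystable \cite{Tian90}, \cite[\S2]{ACC}.
\item[(c)] A smooth toric Fano variety is K-polystable if and only if its
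anticanonical polytope has barycenter $0$ \cite{WZ},
\cite[Corollary 1.2]{Berman}.
\item[(d)] The 3-fold $Y$, which is the only member of the family No.~5.1
(Picard number $5$, degree $28$), is K-polystable \cite[Main Theorem]{ACC}.
\end{itemize}
\end{thm}

\subsection{Divisors on del Pezzo surfaces}
Let $T$ be a smooth del Pezzo surface and $L:=-K_T$. By Riemann-Roch and
Kodaira vanishing,
\begin{equation}\label{eq:RR}
h^0(T,M)=1+\tfrac12M\cdot(M+L)\qquad\text{for every ample divisor }M.
\end{equation}
The next observation is well known, cf.\ \cite[\S6, \S7]{CRS}.

\begin{lemma}\label{lem:surface}
Let $M\not\sim0$ be a divisor on $T$ such that $L+M$ and $L-M$ are ample. Up to
the sign of $M$ and the exchange of the factors of $\pr^1\times\pr^1$, one of
the following holds:
\begin{itemize}
\item $T=\pr^2$, and $M$ is $\ol(1)$ or $\ol(2)$;
\item $T=\mathbb F_1$ and $M=\pi^*\ol(1)$, where $\pi\colon\mathbb F_1\to\pr^2$
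is the blow-up;
\item $T=\pr^1\times\pr^1$, and $M$ is $\ol(1,1)$, $\ol(0,1)$ or $\ol(1,-1)$.
\end{itemize}
In this list $L\cdot M=0$ for $\ol(1,-1)$, and $L\cdot M>0$ otherwise.
\end{lemma}

\begin{proof}
Every curve $C\subset T$ satisfies $|M\cdot C|<L\cdot C$, so $M$ has degree $0$
on all $(-1)$-curves. These generate $\Pic(T)$ when $\rho_T\geq3$, hence
$\rho_T\leq2$. Now apply the same inequality to a line in $\pr^2$, or to the
fibers of the rulings of $\mathbb F_1$ and $\pr^1\times\pr^1$.
\end{proof}

\section{Fano 4-folds with Lefschetz defect 3}\label{sec:delta3}

\begin{definition}[\cite{Casa12}]\label{def:delta}
The Lefschetz defect $\delta_X$ of a smooth Fano variety $X$ is the largest
codimension, in the space of real one-cycles of $X$ modulo numerical
equivalence, of the span of the curves lying in a prime divisor.
\end{definition}

\subsection{Constructions A and B}
Let $T$ be a del Pezzo surface, $L=-K_T$, and let $D_1,D_2,D_3$ be divisors on
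$T$. Consider
\[
\ph\colon Z=\pr_T\bigl(\ol(D_1)\oplus\ol(D_2)\oplus\ol(D_3)\bigr)\to T,
\]
with tautological divisor $H$ and fiber coordinates
$x_i\in H^0(Z,H-\ph^*D_i)$. Set $\Lambda_i:=\{x_i=0\}$. In both constructions
$h\colon X\to Z$ is the blow-up of three disjoint smooth surfaces
$S_1,S_2,S_3$, with
\[
S_2=\{x_1=x_3=0\},\qquad S_3=\{x_1=x_2=0\}.
\]

\noindent\emph{Construction A.} All the divisors $L+D_i-D_j$ are ample, and
$S_1=\{x_2=x_3=0\}$. Note that $X$ does not change if we permute the $D_i$ or
add the same divisor to all of them.

\smallskip
\noindent\emph{Construction B.} Here $(D_1,D_2,D_3)=(N,0,0)$, where
$N\not\sim0$, $h^0(T,2N)>0$, and $L\pm N$ are ample. The surface $S_1$ is a
complete intersection $\{p=q=0\}$, with $p\in H^0(Z,H)$ and $q\in H^0(Z,2H)$,
and it is disjoint from $\Lambda_1$.

\begin{thm}\label{thm:structure}
Let $X$ be a smooth Fano 4-fold.
\begin{itemize}
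\item[(a)] If $\delta_X\geq4$, then $X\cong S\times T$ for del Pezzo surfaces
$S,T$ with $\rho_S=\delta_X+1$ \cite[Theorem 3.3]{Casa12}.
\item[(b)] If $\delta_X=3$, then $X$ arises from Construction A or B, with
$\rho_T=\delta_T+1\leq4$ \cite[Theorem 1.4, Remarks 4.2 and 4.3]{CRS}.
\end{itemize}
\end{thm}

\subsection{Plurianticanonical sections}
For $u\in\Z^3$ write $D_u:=\sum u_iD_i$. Since
$-K_Z\sim3H+\ph^*(L-D_1-D_2-D_3)$, the sections of $-mK_Z$ are the forms
\begin{equation}\label{eq:forms}
f=\sum_{\substack{u_1+u_2+u_3=0\\ u_1,u_2,u_3\geq-m}}
c_u\,x_1^{m+u_1}x_2^{m+u_2}x_3^{m+u_3},\qquad c_u\in H^0(T,mL+D_u).
\end{equation}
As $h$ blows up smooth centers of codimension $2$, we can identify
$H^0(X,-mK_X)$ with the space $R_m$ of those $f$ which vanish to order at least
$m$ along $S_1$, $S_2$ and $S_3$. The monomial indexed by $u$ has degree
$2m-u_i$ in the two variables $x_j,x_k$ other than $x_i$. Therefore
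\begin{equation}\label{eq:order}
\operatorname{ord}_{\{x_j=x_k=0\}}f\geq m
\quad\Longleftrightarrow\quad c_u=0\ \text{ whenever }u_i>m.
\end{equation}

Let $\w\Lambda_i\subset X$ be the strict transform of $\Lambda_i$. The order of
$f\in R_m$ along $\w\Lambda_i$ is the largest $k$ such that $x_i^k$ divides
$f$. Thus $d_{m,k}(\w\Lambda_i)$ is the dimension of a space of leading
coefficients:
\begin{equation}\label{eq:leading}
d_{m,k}(\w\Lambda_i)=\dim\bigl\{(f/x_i^k)_{|\Lambda_i}\ :\ f\in R_m,\
x_i^k\text{ divides }f\bigr\}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Toric case}
We begin with Construction A.

\begin{proposition}\label{prop:A}
Let $X$ be given by Construction A. Then $X\cong T\times F$, or $X\cong U$, or
$X$ is K-unstable. Moreover, $U$ is K-polystable.
\end{proposition}

The obstruction is contained in the following lemma, where
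\[
P:=\{s\in[-1,1]^3\ :\ s_1+s_2+s_3=0\}.
\]
This is the hexagon whose vertices are the permutations of $(1,-1,0)$; note
that $P=-P$.

\begin{lemma}\label{lem:A}
In Construction A, if the three numbers $\ell_i:=L\cdot D_i$ are not all equal,
then $X$ is K-unstable.
\end{lemma}

\begin{proof}
After adding a multiple of $L$ to all the $D_i$, we may assume that
$\ell_i\geq0$. By \eqref{eq:order}, $R_m$ consists of the forms
\eqref{eq:forms} in which $u$ runs over $mP\cap\Z^3$. Summing over this set, we
have
\[
w_m(\w\Lambda_i)=\sum_u u_i\,h^0(T,mL+D_u).
\]
The divisor $mL+D_u$ is ample at the vertices of $mP$, hence for all $u\in mP$.
So \eqref{eq:RR} gives
$h^0(T,mL+D_u)-h^0(T,mL-D_u)=(2m+1)\,L\cdot D_u$. Pairing $u$ with $-u$, we get
\[
\sum_{i=1}^3\ell_i\,w_m(\w\Lambda_i)
=\sum_u(L\cdot D_u)\,h^0(T,mL+D_u)
=\frac{2m+1}{2}\sum_u(L\cdot D_u)^2 .
\]
Dividing by $m^5$ and passing to the limit,
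\[
\sum_{i=1}^3\ell_i\,w(\w\Lambda_i)
=\int_P(\ell_1s_1+\ell_2s_2+\ell_3s_3)^2\,ds_1\,ds_2 .
\]
The integral is positive because the $\ell_i$ are not all equal. Hence
$w(\w\Lambda_i)>0$ for some $i$, and Lemma \ref{lem:w} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
By Lemma \ref{lem:A} we may assume that $L\cdot(D_i-D_j)=0$ for all $i,j$. If
$D_1\sim D_2\sim D_3$, then $X\cong T\times F$. Otherwise, Lemma
\ref{lem:surface} shows that $T=\pr^1\times\pr^1$ and that each $D_i-D_j$ has
bidegree $(0,0)$ or $\pm(1,-1)$. Then two of the classes $D_i$ coincide, and we
can normalize to $D_1=\ol(1,-1)$ and $D_2=D_3=0$.

For these data, $([x_2:x_3],[x_1:x_3])$ defines a morphism
$X\to\pr^1\times\pr_T(\ol(D_1)\oplus\ol)$ over $T$. Locally on $T$ it is the
product of the identity with the usual map $F\to\pr^1\times\pr^1$, which blows
up $([1:0],[1:0])$ and $([0:1],[0:1])$. Thus $X\cong U$.

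It remains to see that the toric variety $U$ is K-polystable. The coefficient
$c_u$ in \eqref{eq:forms} now has bidegree $(2m+u_1,2m-u_1)$. In homogeneous
coordinates on $T$, it is a combination of the monomials
$y_0^{m+a_0}y_1^{m+a_1}z_0^{m+b_0}z_1^{m+b_1}$ with $a_0+a_1=u_1$ and
$b_0+b_1=-u_1$. Hence the anticanonical polytope of $U$ is
\[
Q=\{(s,a_0,a_1,b_0,b_1)\in P\times[-1,\infty)^4\ :\
a_0+a_1=s_1,\ b_0+b_1=-s_1\},
\]
where the origin corresponds to the product of all the coordinates, that is, to
the toric boundary. The linear map
$(s,a_0,a_1,b_0,b_1)\mapsto(-s,b_0,b_1,a_1,a_0)$ preserves $Q$, so it fixes the
barycenter. Its only fixed point in $Q$ is $0$, and we conclude by Theorem
\ref{thm:known}(c).
\end{proof}

\subsection{Non-toric case}
We turn to Construction B.

\begin{proposition}\label{prop:B}
Let $X$ be given by Construction B. Then $X\cong\pr^1\times Y$, or $X$ is
K-unstable.
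\end{proposition}

This will follow from an estimate for $\w\Lambda_1$, which is the divisor
$\w D$ of \cite{RS}.

\begin{lemma}\label{lem:B}
In Construction B we have
\[
60\,w(\w\Lambda_1)\ \geq\ \mu:=35\,L\cdot N-10\,L^2-6\,N^2.
\]
\end{lemma}

\begin{proof}
Write $d_{m,k}=d_{m,k}(\w\Lambda_1)$. We claim that, for $1\leq j\leq m$,
\begin{align}
d_{m,m-j}&\leq(2m-j+1)\,h^0(T,mL-jN),\label{eq:upper}\\
d_{m,m+j}&\geq(2m-2j+1)\,h^0(T,mL+jN).\label{eq:lower}
\end{align}

Consider the terms of $f\in R_m$ with $u_1=-j$. Their coefficients lie in
$H^0(T,mL-jN)$. They satisfy $u_2+u_3=j$, and also $u_2,u_3\leq m$, by
\eqref{eq:order} applied to $S_2$ and $S_3$. This leaves the $2m-j+1$ values
$j-m\leq u_2\leq m$, so \eqref{eq:upper} follows from \eqref{eq:leading}.

For \eqref{eq:lower}, take $c\in H^0(T,mL+jN)$ and a complex homogeneous
polynomial $\Phi$ of degree $m-j$ in three variables, and set
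\[
f:=c\;x_1^{m+j}\,p^{\,j}\,\Phi(px_2,\,px_3,\,q).
\]
This is a section of $3mH+m\ph^*(L-N)\sim-mK_Z$. It belongs to $R_m$, because
$x_1$ vanishes on $S_2$ and $S_3$, while $p^j\Phi(px_2,px_3,q)$ lies in the
ideal $(p,q)^m$.

On $\Lambda_1=\pr^1\times T$ the divisor $H$ is pulled back from
$\ol_{\pr^1}(1)$. Hence $p$ and $q$ restrict to forms
$\bar p,\bar q\in\C[x_2,x_3]$ of degrees $1$ and $2$, which have no common zero
since $S_1\cap\Lambda_1=\emptyset$. It follows that
$\bar px_2,\bar px_3,\bar q$ is a basis of the binary quadratic forms, so that
$\Phi(\bar px_2,\bar px_3,\bar q)$ runs over all binary forms of degree
$2m-2j$. The leading coefficients $(f/x_1^{m+j})_{|\Lambda_1}$ therefore span
\[
H^0(T,mL+jN)\otimes\bar p^{\,j}\,\C[x_2,x_3]_{2m-2j},
\]
and this proves \eqref{eq:lower}.

Finally, $w_m(\w\Lambda_1)\geq\sum_{j=1}^m j\,(d_{m,m+j}-d_{m,m-j})$, as the
omitted terms are non-negative. The divisors $mL\pm jN$ are ample, so
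$h^0(T,mL\pm jN)=\frac12(mL\pm jN)^2+O(m)$ uniformly in $j$, by \eqref{eq:RR}.
We insert \eqref{eq:upper} and \eqref{eq:lower}, divide by $m^5$ and let
$m\to\infty$:
\begin{align*}
w(\w\Lambda_1)
&\geq\frac12\int_0^1s\bigl[(2-2s)(L+sN)^2-(2-s)(L-sN)^2\bigr]\,ds\\
&=\frac12\int_0^1\bigl[(8s^2-6s^3)\,L\cdot N-s^2L^2-s^4N^2\bigr]\,ds
=\frac{\mu}{60}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Since $2N$ is linearly equivalent to a non-zero effective divisor, we have
$L\cdot N>0$. So Lemma \ref{lem:surface} leaves five pairs $(T,N)$:
\[
\begin{array}{cc|ccc|r}
T&N&L\cdot N&L^2&N^2&\mu\\ \hline
\rule{0pt}{2.6ex}\pr^2&\ol(1)&3&9&1&9\\
\pr^2&\ol(2)&6&9&4&96\\
\mathbb F_1&\pi^*\ol(1)&3&8&1&19\\
\pr^1\times\pr^1&\ol(1,1)&4&8&2&48\\
\pr^1\times\pr^1&\ol(0,1)&2&8&0&-10
\end{array}
\]
In the first four cases $X$ is K-unstable, by Lemmas \ref{lem:B} and
\ref{lem:w}.

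In the last case $Z=\pr^1\times Z'$, where
$Z'=\pr_{\pr^1}(\ol(1)\oplus\ol\oplus\ol)$ is the blow-up of $\pr^3$ along a
line. Under the map $Z\to\pr^3$, the divisor $\Lambda_1$ is the preimage of the
line, and $S_2,S_3$ are the preimages of two of its points. Moreover $H$ is the
pull-back of $\ol_{\pr^3}(1)$, so $p$ and $q$ come from $\pr^3$, and $S_1$ is
the preimage of a smooth conic disjoint from the line. Hence
$X\cong\pr^1\times Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $\delta_X\geq4$, then $X\cong S\times T$ with $\rho_S=\delta_X+1\geq5$ by
Theorem \ref{thm:structure}(a), and all the assertions follow from Theorem
\ref{thm:known}(a),(b).

Let $\delta_X=3$. By Theorem \ref{thm:structure}(b) and Propositions
\ref{prop:A} and \ref{prop:B}, either $X$ is K-unstable, or it is isomorphic to
$U$, to $\pr^1\times Y$, or to $T\times F$ with $\rho_T\leq4$. The 4-fold $U$
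is K-polystable by Proposition \ref{prop:A}, and so is $\pr^1\times Y$ by
Theorem \ref{thm:known}(a),(d). By Theorem \ref{thm:known}(a),(b), the product
$T\times F$ is K-polystable for $T=\pr^2$, $\pr^1\times\pr^1$, $F$, and
K-unstable for the two remaining surfaces $T=\mathbb F_1$, $F'$. \qed

\begin{remark}\label{rem:CD}
The same count gives the formula \cite[Proposition 6.1]{RS} for
Casagrande-Druel Fano 4-folds (see also \cite[\S6]{Mallory}). Let $V$ be a
smooth Fano 3-fold, $L=-K_V$, $A\subset V$ a smooth prime divisor, and $D$ a
divisor such that $L-D$ and $L-(A-D)$ are ample. Let $x,y$ be the fiber
coordinates of $\pr_V(\ol\oplus\ol(D))$, and let $X$ be the blow-up of the
surface in $\{x=0\}$ lying over $A$. Denote by $\hat G$ and $G$ the strict
transforms of $\{x=0\}$ and $\{y=0\}$. The sections of $-mK_X$ are the forms
$\sum_{|j|\leq m}c_jx^{m+j}y^{m-j}$, where $c_j\in H^0(V,mL-jD)$ vanishes to
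order at least $-j$ along $A$. Hence, for $0\leq j\leq m$,
\begin{align*}
d_{m,m+j}(\hat G)&=d_{m,m-j}(G)=h^0(V,mL-jD),\\
d_{m,m-j}(\hat G)&=d_{m,m+j}(G)=h^0(V,mL-j(A-D)).
\end{align*}
Lemma \ref{lem:w}, with Riemann-Roch and Kodaira vanishing on $V$, yields
\[
\beta(\hat G)=-\beta(G)
=\frac4{(-K_X)^4}\int_0^1s\bigl[(L-s(A-D))^3-(L-sD)^3\bigr]\,ds .
\]
We do not repeat the evaluation of this expression on the 175 families of
\cite[Theorem 1.2]{RS}.
\end{remark}

\section{Final table}\label{sec:table}
Table \ref{table} sorts the Fano 4-folds with $\delta=3$ by the data of Section
\ref{sec:delta3}. The data are taken up to automorphisms of $T$ and, in
Construction A, up to permuting the $D_i$ and adding a common divisor.

\begin{table}[!htbp]
\caption{The case $\delta=3$ in terms of Constructions A and B}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Construction & $T$ & $(D_1,D_2,D_3)$ & $X$ & Stability\\
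\hline\hline
A & $\pr^2$, $\pr^1\times\pr^1$, $F$ & $(0,0,0)$ & $T\times F$ & K-polystable\\
\hline
A & $\pr^1\times\pr^1$ & $(\ol(1,-1),0,0)$ & $U$ & K-polystable\\
\hline
B & $\pr^1\times\pr^1$ & $(\ol(0,1),0,0)$ & $\pr^1\times Y$ & K-polystable\\
\hline
A or B & \multicolumn{3}{c|}{all other data} & K-unstable\\
\hline
\end{tabular}
\end{table}

\end{document}
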